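# Second order Lax pairs for the discrete Painlevé equations of first degree

Claude

*Autonomous unpublished manuscript*

*Keywords:* Painlevé equations, discrete Painlevé equations, discrete Lax pairs, continuum limit

**Abstract.** Conte and Musette asked for second order Lax pairs of the first degree discrete Painlevé equations which discretize the pairs of Garnier, and they obtained one for d-(P1). We construct such pairs for the whole cascade, from d-(P2′) up to q-(P6) and the symmetric elliptic equation. Each pair advances the equation by one step, has no apparent singularity, and holds for all values of the parameters.

## 1. Introduction

Garnier [6] attached to each Painlevé equation (Pn) a second order Lax pair, linear in the four parameters $\alpha,\beta,\gamma,\delta$ and valid for all their values. The standard discrete analogues of these equations [7, 21] are three-point recurrences of first degree. Conte and Musette [3] proposed to find their Lax pairs by discretizing those of Garnier. They succeeded for d-(P1) and for the autonomous limit of d-(P2′), but their method failed on the term in $\delta$ of d-(P2′).

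Second order pairs have since been found throughout Sakai's classification [22]. They concern systems for two unknowns. A three-point equation becomes such a system when even and odd sites are separated, so the resulting pair moves $n$ by two. The problem of [3] requires a *one-step* pair, whose deformation matrix moves $n$ by one and is given by the same formula for all $n$. We say that a pair has *no apparent singularity* if the poles of its matrices and of their inverses, in the spectral plane, do not depend on the solution.

**Theorem.** *Each equation of Table 1 is, for all values of its parameters, the compatibility condition of an explicit one-step Lax pair of order two without apparent singularity. In the continuum limit, the equation tends to the corresponding* (Pn) *with arbitrary $\alpha,\beta,\gamma,\delta$, and the pair tends, up to a gauge transformation, to the pair of Garnier.*

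**Table 1.** The pairs obtained here. The last column tells whether the coefficients of the pair, as written in the third column, are affine functions of $\alpha,\beta,\gamma,\delta$.

| name | equation | pair | limit | linear |
|---|---|---|---|---|
| e-(P6) | (1) | (10) | (P6) | no |
| q-(P6) | (2) | (10) | (P6) | yes |
| q-(P5) | (2) | (10) | (P5) | yes |
| d-(P5) | (3) | (10) | (P5) | yes |
| d-(P4′) | (4) | (10) | (P4′) | yes |
| q-(P3′) | (2) | (10) | (P3′) | no |
| d-(P2′), including d-(P1) | (5) | (22) | (P2′) | no |

We know of no earlier one-step pair of order two for the first five lines. For the last two lines, the new point is the limit to the pair of Garnier with arbitrary parameters.

Section 2 lists the discrete equations. Section 3 recalls the continuous pairs, characterizes them, and reviews the known discrete ones. Section 4 introduces a single discrete pair, which Section 5 applies to the first six equations. Its continuum limit is computed in Section 6. Section 7 treats d-(P2′).

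## 2. The discrete equations and their coalescence

Let $s=s_n=s_0+nh$, $w=w_n$, $\overline w=w_{n+1}$ and $\underline w=w_{n-1}$, and similarly for other quantities.

*Elliptic equation.* Let $\sigma,\wp$ be the Weierstrass functions, $[a\pm b]=\sigma(a+b)\sigma(a-b)$ and $z=s/2$. With four constants $c_j$, the equation e-(P6) is

$$
\frac{[z+\overline z+w\pm\overline w]\,[z+\underline z+w\pm\underline w]}{[z+\overline z-w\pm\overline w]\,[z+\underline z-w\pm\underline w]}
=\prod_{j=0}^3\frac{[z+w\pm c_j]}{[z-w\pm c_j]}. \tag{1}
$$

This is the symmetric case of Sakai's elliptic equation, in the factorized form of [8, 15, 17]. It has first degree in $\wp(\overline w)$, because $[a\pm b]=\sigma^2(a)\sigma^2(b)(\wp(b)-\wp(a))$.

*Multiplicative equations.* Let $z=e^s$, $y=zw$, $p(y)=1+p_1y+\varepsilon y^2$ and $k(y)=1+k_1y+\varepsilon y^2$, and let $r$ be a monic quadratic polynomial. The equation

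$$
\frac{(w\overline w-\varepsilon')(w\underline w-\varepsilon')}{(1-\varepsilon y\overline y)(1-\varepsilon y\underline y)}=\frac{w^2\,r(w+\varepsilon'/w)}{p(y)k(y)} \tag{2}
$$

is q-(P6), q-(P5) and q-(P3′) for $(\varepsilon,\varepsilon')=(1,1)$, $(1,0)$ and $(0,0)$ respectively. We keep $\varepsilon,\varepsilon'$ arbitrary, so the two coalescences consist in sending them to zero.

*Additive equations.* Let $z=s$, $y=w+z$, $p(y)=y^2+p_0$, $k(y)=k_2y^2+k_0$ and $r(v)=k_2v^2+r_1v+r_0$. The equations d-(P5) and d-(P4′) are

$$
\frac{(w+\overline w)(w+\underline w)}{(y+\overline y)(y+\underline y)}=\frac{r(w^2)}{p(y)k(y)}, \tag{3}
$$

$$
(y+\overline y)(y+\underline y)=\frac{p(y)k(y)}{r(w)}. \tag{4}
$$

Written for $y$, or for $1/y$ in the case of q-(P5), equations (2)–(4) are the standard ones [7, 21].

Finally, with $\overline u=u(x+h)$, the equation d-(P2′) of [3] is

$$
E\equiv-\frac{\overline u-2u+\underline u}{h^2}+\delta\big(u^2(\overline u+\underline u)+xu\big)+\gamma\big(2u(\overline u+u+\underline u)+x\big)+\beta u+\alpha=0. \tag{5}
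$$

It reduces to d-(P1) for $\delta=0$.

## 3. Various Lax pairs

### 3.1 The continuous pairs (Garnier)

The five equations of Garnier are listed below. In each of them we call $\Omega$ the left-hand side.

$$
\begin{aligned}
\text{(P6)}\quad&u''-\tfrac12\Big[\tfrac1u+\tfrac1{u-1}+\tfrac1{u-x}\Big]u'^2+\Big[\tfrac1x+\tfrac1{x-1}+\tfrac1{u-x}\Big]u'\\
&\qquad=\frac{u(u-1)(u-x)}{x^2(x-1)^2}\Big[\alpha+\frac{\beta x}{u^2}+\frac{\gamma(x-1)}{(u-1)^2}+\frac{\delta x(x-1)}{(u-x)^2}\Big],\\
\text{(P5)}\quad&u''-\Big[\tfrac1{2u}+\tfrac1{u-1}\Big]u'^2+\frac{u'}x=\frac{(u-1)^2}{x^2}\Big[\alpha u+\frac\beta u\Big]+\frac{\gamma u}x+\frac{\delta u(u+1)}{u-1},\\
\text{(P4}')\quad&u''-\frac{u'^2}{2u}=\gamma\big(\tfrac32u^3+4xu^2+2x^2u\big)+4\delta(u^2+xu)-2\alpha u+\frac\beta u,\\
\text{(P3}')\quad&u''-\frac{u'^2}u+\frac{u'}x=\frac{\alpha u^2+\gamma u^3}{4x^2}+\frac\beta{4x}+\frac\delta{4u},\\
\text{(P2}')\quad&u''=\delta(2u^3+xu)+\gamma(6u^2+x)+\beta u+\alpha .
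\end{aligned}
$$

Their pairs [3, 6] and the cross-derivative condition read

$$
\psi_{tt}+\tfrac12S\psi=0,\qquad \psi_x+C\psi_t-\tfrac12C_t\psi=0,\qquad Z\equiv S_x+C_{ttt}+CS_t+2C_tS=0. \tag{6}
$$

Here $S$ is rational in $(x,t,u)$ and polynomial in $u'$. In the order of the list,

$$
-(t-u)\,C=\frac{t(t-1)(u-x)}{x(x-1)},\qquad \frac{t(t-1)(u-1)}x,\qquad 2t,\qquad \frac{tu}x,\qquad \frac12 . \tag{7}
$$

Up to a scalar gauge, a scalar pair of order two is determined by the ratio $\varphi$ of two solutions, through the Schwarzian $S=\{\varphi;t\}$ and $C=-\varphi_x/\varphi_t$. Differentiating $\varphi_x=-C\varphi_t$ gives

$$
\{\varphi;x\}=C^2\{\varphi;t\}+CC_{tt}+m_x-\tfrac12m^2,\qquad m=C_x/C-C_t. \tag{8}
$$

We shall use the theorem of R. Fuchs [5] in the following form. Suppose that the first equation (6) is Fuchsian, with exponent differences $\vartheta_\infty,\vartheta_0,\vartheta_1,\vartheta_x$ at $t=\infty,0,1,x$. Suppose that its only other singularity is $t=u$, which is apparent with exponent difference two. If $Z=0$ with the first value (7) of $C$, then $u$ solves (P6) with

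$$(2\alpha,-2\beta,2\gamma,1-2\delta)=(\vartheta_\infty^2,\vartheta_0^2,\vartheta_1^2,\vartheta_x^2).$$

The next lemma shows that it suffices to compute $C$ in order to recognize a pair of Garnier.

**Lemma.** *Let $C$ be given by* (7). *Let $S$ be polynomial in $u'$, with coefficients meromorphic in $(x,t,u)$ near a generic point of $t=u$. If $Z=0$ for all solutions of* (Pn)*, then $S$ is the function of Garnier.*

*Proof.* The difference $\Delta$ of two such functions satisfies

$$\partial_x\Delta+u'\partial_u\Delta+u''\partial_{u'}\Delta+C\partial_t\Delta+2C_t\Delta=0,\qquad u''=\Lambda(u,x)u'^2+\cdots$$

Suppose $\Delta\ne0$, and let $j$ be its order along $t=u$. Since $C$ has a simple pole there, the coefficient of $(t-u)^{j-2}$ forces $j=2$. Thus every coefficient of the polynomial $\Delta=\Delta_du'^d+\cdots$ vanishes at $u=t$. The terms in $u'^{d+1}$ give $\partial_u\Delta_d+d\Lambda\Delta_d=0$. A solution of this linear equation which vanishes at $u=t$ is zero, a contradiction. ∎

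### 3.2 The known discrete pairs

The pair of Jimbo and Sakai [10] tends to a pair of (P6); see also [4]. Conte [2] has recently removed its restriction on the parameters. The corresponding scalar equation, however, has second degree [3]. Pairs for the other systems of Sakai are due to Arinkin and Borodin [1], Murata [16], Rains [19] and Yamada [24, 25], among others, and are collected in [15].

A single step of a three-point equation is a square root of the evolution of such a system, called a projective reduction [14]. It needs its own deformation matrix. One-step pairs of order two are known in the lower part of the cascade [9, 11, 12, 13].

Our construction borrows three ideas.

- The spectral equation can be split into two half-shifts exchanged by an involution, as in Rains [19] and Ormerod and Rains [18].
- The spectral variable can be changed by changing the ruling of the surface of initial conditions, as in Rains [20].
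- A pair can be written as two three-point relations, as in the $R_{II}$ chain of Spiridonov and Zhedanov [23] and in Noumi, Tsujimoto and Yamada [17].

The last of these papers is the closest to Section 4. The proofs below do not depend on any of these works.

## 4. A discrete pair in scalar and matricial form

Let a tilde denote a fixed shift of the spectral parameter $\zeta$. Take nonzero constants $\mu_n$ and functions $F_n,G_n,P_n,Q_n,R$ of $\zeta$, such that

$$
\widetilde P_n=P_{n+1},\qquad \widetilde Q_{n+1}=Q_n. \tag{9}
$$

A star denotes the exchange $F\leftrightarrow G$, $P\leftrightarrow Q$. The scalar pair is

$$
\begin{aligned}
\widetilde\psi_n&=\mu_nG_{n+1}\psi_{n-1}-F_nQ_{n+1}\psi_{n+1},\\
-R\,\psi_n&=\mu_nF_{n+1}\widetilde\psi_{n-1}-G_nP_{n+1}\widetilde\psi_{n+1}.
\end{aligned} \tag{10}
$$

Substitute the first line in the second and divide by $F_{n+1}G_n$. This gives

$$
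P_{n+1}Q_{n+2}\,\psi_{n+2}-W_n\psi_n+\mu_{n-1}\mu_n\psi_{n-2}=0, \tag{11}
$$

$$
W_n=\frac{\mu_nQ_nF_{n-1}F_{n+1}+\mu_{n+1}P_{n+1}G_nG_{n+2}-R}{F_{n+1}G_n}.
$$

The opposite elimination shows that $\widetilde\psi_n$ obeys the starred recurrence.

For the column vector $\Psi_n=(\mu_{n-1}\psi_{n-2},\psi_n)^{\mathsf T}$, the pair (10) becomes

$$
\widetilde\Psi_{n+1}=A_n\Psi_n,\qquad -R\,\Psi_{n+1}=A_n^*\widetilde\Psi_n, \tag{12}
$$

$$
A_n=\begin{pmatrix}\mu_nG_n&-\mu_nF_{n-1}Q_n\\[1mm] \mu_nF_{n+1}/P_{n+1}&H_n/P_{n+1}\end{pmatrix},\qquad
H_n=\frac{R-\mu_nQ_nF_{n-1}F_{n+1}}{G_n}.
$$

Direct multiplication gives

$$
\det A_n=\frac{\mu_nR}{P_{n+1}},\qquad
-\frac{A^*_{n+1}A_n}R=\begin{pmatrix}0&\mu_{n+1}\\[1mm] -\dfrac{\mu_n}{P_{n+1}Q_{n+2}}&\dfrac{W_n}{P_{n+1}Q_{n+2}}\end{pmatrix}. \tag{13}
$$

To put (12) in the usual form, write $T$ for the tilde shift, and set

$$\Phi_n=T^n\Psi_n,\qquad B_n=-\widetilde R\,(\widetilde A_n^*)^{-1}A_n .$$

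Then

$$
\Phi_{n+1}=(T^nA_n)\,\Phi_n,\qquad T^2\Phi_n=(T^nB_n)\,\Phi_n. \tag{14}
$$

This is a one-step pair of order two. Its compatibility condition is $(T^2A_n)B_n=(TB_{n+1})A_n$, that is, $T(A^*_{n+1}A_n/R)=A_{n+1}A_n^*/R$. By (9) and (13), it reduces to the single scalar condition

$$
\widetilde W_n=W_n^*. \tag{15}
$$

## 5. Application to the equations (1)–(4)

We use the data of Table 2. For (2) and for (3)–(4) respectively, we set

$$
\mu_n=\frac{k(y)}{(1-\varepsilon y\overline y)(1-\varepsilon y\underline y)},\qquad
\mu_n=\frac{k(y)}{(y+\overline y)(y+\underline y)}.
$$

For (1) we set

$$
\mu_n=\frac{\prod_{j=1}^3[z+w\pm c_j]}{[z-w\pm c_0]\,[z+\overline z+w\pm\overline w]\,[z+\underline z+w\pm\underline w]}.
$$

**Table 2.** Coefficients of the pair (10). Condition (9) holds in each line.

| | $\widetilde\zeta$ | $F_n$ | $G_n$ | $P_n$ | $Q_n$ | $R$ |
|---|---|---|---|---|---|---|
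| (1) | $\zeta+h$ | $[\zeta+z\pm w]$ | $[\zeta-z\pm w]$ | $[\zeta+s\pm c_0]$ | $[\zeta-s\pm c_0]$ | $\prod_{j=1}^3[\zeta\pm c_j]$ |
| (2) | $e^h\zeta$ | $\zeta-w$ | $\varepsilon'/\zeta-w$ | $p(z\zeta)$ | $p(\varepsilon'z/\zeta)$ | $r(\zeta+\varepsilon'/\zeta)$ |
| (3) | $\zeta+h$ | $\zeta-w$ | $-\zeta-w$ | $p(z+\zeta)$ | $p(z-\zeta)$ | $r(\zeta^2)$ |
| (4) | $\zeta+h$ | $\zeta-w$ | $1$ | $p(z+\zeta)$ | $1$ | $r(\zeta)$ |

We take $s_0$ and the $w_n$ in general position. This means that $\mu_n\neq0,\infty$ and that the zeros of $F_nG_{n+1}\widetilde F_{n+1}\widetilde G_n$ are simple. It puts no condition on the parameters.

**Proposition 1.** *In each line of Table 2,* (15) *holds for all $n$ if and only if $w_n$ solves the corresponding equation. The pair* (14) *then has no apparent singularity.*

*Proof.* The discrete equation at the site $n$ is equivalent to the statement

$$
R-\mu_nP_nG_{n-1}G_{n+1}\ \text{ vanishes at the zeros of }F_n. \tag{16}
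$$

For (2)–(4) this is seen by setting $\zeta=w$. For (1), the zero $\zeta=-z-w$ gives the definition of $\mu_n$, and the zero $\zeta=-z+w$ then gives (1).

Assume (15). Since $\widetilde W_n$ is regular at the zeros of $F_n$, the numerator of $W_n^*$ vanishes there. This is (16).

Conversely, assume (16) for all $n$. Either $G_n$ has no zero, or the star is the substitution $\zeta\to-\zeta$ or $\zeta\to\varepsilon'/\zeta$, which preserves $R$. In both cases the starred form of (16) holds as well. Therefore $H_n,H_n^*,W_n,W_n^*$ have no pole at the zeros of the functions $F$ and $G$. Since $P,Q,R$ do not involve $w$, the determinant in (13) shows that there is no apparent singularity. It remains to prove (15) in each case.

*Equation (1).* Each term in the numerator of $W_n$ is a multiple of a product of six factors $\sigma(\zeta+a_i)$ with $\sum a_i=0$. The denominator has four such factors, with $\sum a_i=h$. So $W_n/\sigma^2(\zeta-h/2)$ is elliptic, with at most one double pole, and

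$$
W_n=\sigma^2(\zeta-h/2)\times\big(\text{an affine function of }\wp(\zeta-h/2)\big). \tag{17}
$$

Hence $W_n(\zeta+h)=W_n(-\zeta)=W_n^*(\zeta)$.

*Equation (2).* Counting degrees gives

$$W_n=W_+\zeta+W_0+W_-\varepsilon'/\zeta,\qquad W_n^*=W_-\zeta+W_0+W_+\varepsilon'/\zeta .$$

When $\varepsilon'=0$, the constant terms agree because $F=G$ and $P=Q$ at $\zeta=0$. The behaviour at $\zeta=\infty$ gives

$$
W_+=\frac{1-\mu_n-\varepsilon\mu_{n+1}y_ny_{n+2}}{w_n},\qquad W_-=\frac{1-\mu_{n+1}-\varepsilon\mu_ny_{n-1}y_{n+1}}{w_{n+1}}.
$$

Condition (15) is $e^hW_+=W_-$, that is,

$$
y_n-y_{n+1}=y_n\mu_{n+1}(1-\varepsilon y_{n+1}y_{n+2})-y_{n+1}\mu_n(1-\varepsilon y_{n-1}y_n).
$$

The right-hand side is $[y_nk(y_{n+1})-y_{n+1}k(y_n)]/(1-\varepsilon y_ny_{n+1})$, which equals $y_n-y_{n+1}$.

*Equations (3) and (4).* Put

$$\lambda=\mu_n+\mu_{n+1}-k_2,\qquad \nu=\mu_{n+1}(y_n+y_{n+2})-\mu_n(y_{n-1}+y_{n+1}).$$

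The definition of $\mu_n$ gives

$$
\nu+\lambda(y_{n+1}-y_n)=\frac{k(y_{n+1})-k(y_n)}{y_n+y_{n+1}}-k_2(y_{n+1}-y_n)=0 .
$$

For (3), the numerator of $W_n$ is $\lambda\zeta^4+\nu\zeta^3+\cdots$. Division gives $W_n=-\lambda\zeta(\zeta-h)+\text{const}$, so $W_n(\zeta+h)=W_n(-\zeta)$.

For (4), division gives

$$
\begin{aligned}
W_n&=\lambda(\zeta+w_{n+1})+2\mu_{n+1}z_{n+1}-\mu_n(w_{n-1}+w_{n+1})-r_1,\\
W_n^*&=\lambda(\zeta+w_n)+2\mu_nz_n-\mu_{n+1}(w_n+w_{n+2})-r_1 .
\end{aligned}
$$

So $\widetilde W_n-W_n^*=\nu+\lambda(y_{n+1}-y_n)=0$. ∎

*Remark.* The function $\sigma$ is entire in the invariants $g_2,g_3$. The identities obtained for (1) therefore persist when $\sigma$ degenerates. This gives pairs for the trigonometric and rational forms of (1) as well.

## 6. Continuum limit

The limit is taken in the usual sense: we set $w_n=w(s_n)$ and expand the equation and the coefficients of the pair in powers of $h$. We write $\zeta=e^\xi$ for (2) and $\zeta=\xi$ otherwise, so that the tilde is always $\xi\to\xi+h$.

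### 6.1 Limit of the equations (2)–(4)

**Table 3.** The parameters. In the first four lines, the coefficients of (10) are affine in $\alpha,\beta,\gamma,\delta$, since each contains only one of $p,k,r$.

| | $p(y)$ | $k(y)$ | $r(v)$ |
|---|---|---|---|
| q-(P6) | $(1+y)^2+2\alpha h^2y$ | $(1-y)^2+2\beta h^2y$ | $v^2-4+h^2[(1-2\delta)(v-2)-2\gamma(v+2)]$ |
| q-(P5) | $(1+y)^2+2\alpha h^2y$ | $(1-y)^2+2\beta h^2y$ | $v^2+h^2(\delta-\gamma v)/2$ |
| d-(P5) | $y^2-2\alpha h^2$ | $1+2\delta h^2y^2$ | $v+2h^2(\delta v^2+\gamma v+\beta)$ |
| d-(P4′) | $y^2+\beta h^2/2$ | $4-\gamma h^2y^2$ | $1+h^2(\alpha-2\delta v-\gamma v^2)$ |
| q-(P3′) | $1+p_1y$ | $1+k_1y$ | $v^2+h^2(\beta v+\delta)/4$ |

In the last line, $p_1+k_1=-\alpha h^2/4$ and $p_1k_1=-\gamma h^2/4$.

**Table 4.** The variables of Garnier, and the function $\theta$ of Section 6.2.

| | $x$ | $u$ | $t$ | $\theta$ |
|---|---|---|---|---|
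| q-(P6) | $\left(\frac{1+z}{1-z}\right)^2$ | $\frac{1+z}{1-z}\,\frac{1-y}{1+y}$ | $\frac{(1+z)^2}{(1+z\zeta)(1+z/\zeta)}$ | $\frac{(1-z^2)(u-t)}{z(\zeta-1/\zeta)\,t}$ |
| q-(P5) | $z$ | $\frac{1-y}{1+y}$ | $\frac1{1+z\zeta}$ | $\frac{t-u}{t-1}$ |
| d-(P5) | $z^2$ | $w/y$ | $\frac{\zeta^2}{\zeta^2-z^2}$ | $\frac{z(u-t)}{\zeta(t-1)}$ |
| d-(P4′) | $-z$ | $y$ | $2(\zeta+z)$ | $\frac{u-t}u$ |
| q-(P3′) | $z$ | $y$ | $z\zeta/2$ | $\frac{t-u}t$ |

For two functions $X,Y$ of $s$, one has

$$
\log\frac{(X\overline Y+\overline XY)(X\underline Y+\underline XY)}{4X^2Y^2}=h^2\mathcal D(X,Y)+O(h^4),
$$

$$
\mathcal D(X,Y)=\tfrac12(\log XY)_{ss}+\tfrac14\big[(\log X/Y)_s\big]^2 .
$$

In the order of Table 3, the logarithms of the discrete equations give, at order $h^2$,

$$
\begin{aligned}
\mathcal D(w-1,w+1)-\mathcal D(1-y,1+y)&=\frac{(1-2\delta)w}{(w+1)^2}-\frac{2\gamma w}{(w-1)^2}-\frac{2\alpha y}{(1+y)^2}-\frac{2\beta y}{(1-y)^2},\\
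\mathcal D(w,w)-\mathcal D(1-y,1+y)&=\frac\delta{2w^2}-\frac\gamma{2w}-\frac{2\alpha y}{(1+y)^2}-\frac{2\beta y}{(1-y)^2},\\
\mathcal D(w,1)-\mathcal D(y,1)&=\frac{2\alpha}{y^2}+\frac{2\beta}{w^2}+2\gamma+2\delta(w^2-y^2),\\
\mathcal D(y,1)&=\frac\beta{2y^2}-\frac{\gamma y^2}4+\gamma w^2+2\delta w-\alpha,\\
\mathcal D(w,w)&=\tfrac14\big(\alpha y+\gamma y^2+\beta/w+\delta/w^2\big).
\end{aligned}
$$

In the variables of Table 4, the five left-hand sides are

$$
(u^2-x)\Big[\frac{x(x-1)^2\,\Omega}{2u(u-1)(u-x)}-\frac{x-1}{4(u-x)^2}\Big],\quad
\frac{x^2(u+1)\,\Omega}{2u(u-1)},\quad \frac{2x\,\Omega}u,\quad \frac\Omega{2u},\quad \frac{x^2\Omega}u .
$$

For the first one, take $\sqrt x=(1+z)/(1-z)$ and use

$$
x_s=\sqrt x\,(x-1),\qquad \frac{w^2-1}{1-y^2}=\frac{(u-1)(u-x)}{u(\sqrt x-1)^2},\qquad \frac{w-1}{w+1}=\sqrt x\,\frac{u-1}{u-x}.
$$

The first right-hand side is

$$
\frac{u^2-x}4\Big[\frac{2\alpha}x+\frac{2\beta}{u^2}+\frac{2\gamma(x-1)}{x(u-1)^2}-\frac{(1-2\delta)(x-1)}{(u-x)^2}\Big],
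$$

so the first equation is (P6). Direct substitution in the other right-hand sides gives (P5), (P5), (P4′) and (P3′).

### 6.2 Limit of the pair

The limit of the pair rests on the following identity, in which all quantities are taken at the same site and $w(s)$ is arbitrary:

$$
\sqrt\mu\,\big(F\sqrt Q-G\sqrt P\big)=\sqrt R+O(h^2). \tag{18}
$$

For (2)–(4) it is immediate from Table 5.

**Table 5.** The square roots, modulo $h^2$. In the last line $p_1=O(h)$.

| | $\sqrt P$ | $\sqrt Q$ | $\sqrt R$ | $\sqrt\mu$ |
|---|---|---|---|---|
| q-(P6) | $1+z\zeta$ | $1+z/\zeta$ | $\zeta-1/\zeta$ | $1/(1+y)$ |
| q-(P5) | $1+z\zeta$ | $1$ | $\zeta$ | $1/(1+y)$ |
| d-(P5) | $z+\zeta$ | $z-\zeta$ | $\zeta$ | $1/(2y)$ |
| d-(P4′) | $z+\zeta$ | $1$ | $1$ | $-1/y$ |
| q-(P3′) | $1+p_1z\zeta/2$ | $1$ | $\zeta$ | $1-p_1y/2$ |

**Proposition 2.** *Assume* (18). *After a scalar gauge transformation, the pair* (10) *tends to*

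$$
\phi_\xi=\mathcal K\phi,\qquad \mathcal M\phi=0, \tag{19}
$$

$$
\mathcal K=\theta\,\partial_s+\cdots,\qquad \mathcal M=(1-\theta^2)\,\partial_s^2+\cdots,\qquad
\theta=\lim_{h\to0}\frac{F\sqrt Q+G\sqrt P}{F\sqrt Q-G\sqrt P}.
$$

*The dots stand for terms of lower order, with coefficients polynomial in the derivatives of $w$. The system* (19) *is compatible for every solution of the limit equation.*

*Proof.* Put $\psi_n=\Gamma_n\phi_n$, with

$$\widetilde\Gamma_n=-\sqrt{\mu_nR/P_n}\;\Gamma_{n-1},\qquad \Gamma_n=-\sqrt{\mu_n/(RQ_n)}\;\widetilde\Gamma_{n-1}.$$

These two relations are consistent by (9). The pair becomes $\widetilde\phi=\mathcal L\phi$, $\phi=\mathcal L'\widetilde\phi$, where

$$
\begin{aligned}
\sqrt R\,(\mathcal L\phi)_n&=\sqrt{\mu_{n+1}Q_{n+1}}\,F_n\,\phi_{n+1}-\sqrt{\mu_nP_n}\,G_{n+1}\,\phi_{n-1},\\
\sqrt R\,(\mathcal L'\phi)_n&=\sqrt{\mu_nQ_n}\,F_{n+1}\,\phi_{n-1}-\sqrt{\mu_{n+1}P_{n+1}}\,G_n\,\phi_{n+1}.
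\end{aligned}
$$

Attach $\phi_n$ to the midpoint of $s_n$ and $s_{n+1}$. The two operators are then mirror images of each other about this point. By (18),

$$
\mathcal L=1+h\mathcal K+h^2(\tfrac12\partial_s^2+\cdots)+O(h^3),\qquad \mathcal L'=1-h\mathcal K+h^2(\tfrac12\partial_s^2+\cdots)+O(h^3).
$$

Hence $\mathcal N=\mathcal L'\mathcal L-1$ equals $h^2\mathcal M+O(h^3)$, with $\mathcal K$ and $\mathcal M$ as stated.

A solution of the limit equation extends to a formal power series solution of the discrete equation, each further term solving a linear inhomogeneous ODE. For this series, (15) says that the three-term operators $\widetilde{\mathcal N}$ and $\mathcal L\mathcal L'-1$ are proportional. The factor is the ratio of their outer coefficients, so it has the form $1+h\chi+O(h^2)$. Thus

$$\widetilde{\mathcal N}\mathcal L=(1+h\chi+\cdots)\,\mathcal L\,\mathcal N .$$

The terms in $h^3$ give $\mathcal M_\xi=[\mathcal K,\mathcal M]+\chi\mathcal M$, which is the compatibility of (19). ∎

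The ratio $\varphi$ of two solutions of (19) obeys $\varphi_\xi=\theta\varphi_s$. In the variables $(x,t)$ this gives

$$
C=\frac{t_s-t_\xi/\theta}{x_s}. \tag{20}
$$

Table 5 yields the values of $\theta$ in Table 4, and (20) then yields exactly the values (7). For q-(P6), the intermediate results are

$$t_s=\frac{t(t-1)}{\sqrt x},\qquad \frac{t_\xi}\theta=\frac{t(t-1)(t-x)}{\sqrt x\,(t-u)}.$$

The Schwarzian $\{\varphi;s\}$ is read off from $\mathcal M$, so it is polynomial in $u'$ on solutions of (Pn). By (8), applied in the variables $(s,\xi)$, the same is true of $\{\varphi;\xi\}$, hence of $S=\{\varphi;t\}$. The coefficients are algebraic in $(x,t,u)$ and unbranched at a generic point of $t=u$. By the Lemma, $(S,C)$ is the pair of Garnier.

### 6.3 The elliptic equation

Let $\omega_1,\omega_2,\omega_3$ be the half-periods and $e_j=\wp(\omega_j)$. Put

$$c_0=h\kappa_0,\qquad c_j=\omega_j+h\kappa_j,\qquad x=\wp(s),\qquad t=\wp(\zeta).$$

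We may multiply $R$ and $\mu$ by a common constant, so we normalize

$$R=4\sigma^6(\zeta)\prod_{j=1}^3\big(t-\wp(c_j)\big)=R_0+O(h^2),\qquad R_0=\sigma^6(\zeta)\wp'(\zeta)^2 .$$

Modulo $h^2$ we have $\sqrt P=\sigma(\zeta+s)$ and $\sqrt Q=\sigma(\zeta-s)$.

*The function $C$.* The quotient $F\sigma(\zeta-s)/\sigma^3(\zeta)$ is elliptic, has a triple pole at $0$, and vanishes at $\zeta=s$. So there are functions $c$ and $u$ of $(s,w)$ such that

$$
F\sigma(\zeta-s)=c\,\sigma^3(\zeta)\big(\wp'(\zeta)-\ell\big),\qquad \ell=\wp'(s)\,\frac{t-u}{x-u}.
$$

Changing $\zeta$ into $-\zeta$ gives $-G\sigma(\zeta+s)=c\,\sigma^3(\zeta)(\wp'(\zeta)+\ell)$.

At either zero of $F$, condition (16) now gives $\mu=(2c)^{-2}+O(h^2)$. This proves (18), with $\theta=-\ell/\wp'(\zeta)$. It also shows that (1) is satisfied modulo $h^2$. The term in $h^2$ of (1) is a second order ODE. Indeed the coefficient of $w_{ss}$ is the difference of the values of $\partial_w\log G$ at the two zeros of $F$, which is nonzero since $\wp(s+w)\not\equiv\wp(s-w)$.

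Proposition 2 therefore applies, and (20) gives

$$
C=\frac{x-u}{t-u}\prod_{j=1}^3\frac{t-e_j}{x-e_j}.
$$

Apply to $t$, $x$ and $u$ the homography which sends $e_1,e_2,e_3$ to $\infty,0,1$. This turns $C$ into the first value (7).

*The poles of $S$.* In the gauge of Proposition 2, the recurrence (11) is

$$J_{n+1}\phi_{n+2}-W_n\phi_n+J_{n-1}\phi_{n-2}=0,\qquad J_n^2=\mu_n\mu_{n+1}P_nQ_{n+1}.$$

Replace $\zeta$ by $\zeta+h/2$ and divide by $\sigma^2(\zeta)$. By (17), $W_n$ becomes affine in $t$. With $s$ the midpoint, $J_n$ becomes

$$j(s)\sqrt{(t-\wp(s+c_0))(t-\wp(s-c_0))},$$

where $j$ is independent of $t$. Hence $\mathcal M$ is proportional to

$$
4\,\partial_s\,j\,(t-x)\,\partial_s-\frac{j\,\kappa_0^2x_s^2}{t-x}+j_1(s)\,t+j_0(s) \tag{21}
$$

for some functions $j_0,j_1$. So $\{\varphi;x\}$ is rational in $t$, and its only pole on the Riemann sphere is an at most double one at $t=x$. By (8), used with the coordinate $1/t$ near infinity, $S\,dt^2$ is rational. Its poles are at most double and lie at $e_1,e_2,e_3,x,u$.

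*The exponents.* At $t=u$ the system (19) is regular and $\varphi_\xi=\theta\varphi_s$ has a simple zero. This point is therefore apparent, with exponent difference two.

At $t=x$ the operator (21) has exponents $\pm\kappa_0/2$. Since $C=1$ there, (8) shows that the exponent difference of $S$ is $\kappa_0$.

At $\zeta=\omega_j$, both $\mathcal L$ and $\mathcal L'$ are the product of $\sqrt{R_0/R}$ and an operator with at most a simple pole. The term in $h^2$ of $R_0/R$ has leading part $\kappa_j^2/(\zeta-\omega_j)^2$. If $\mathcal K_j$ is the residue of $\mathcal K$, it follows that $(\zeta-\omega_j)^2\mathcal M$ is regular, with value $\kappa_j^2-\mathcal K_j^2$ at $\omega_j$. The exponents in $\zeta$ are the eigenvalues of the first order operator $\mathcal K_j$ on the kernel of $\kappa_j^2-\mathcal K_j^2$, namely $\pm\kappa_j$. The exponent difference in $t$ is thus $\kappa_j$.

By the theorem of Fuchs, the limit of (1) is (P6) with

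$$(2\alpha,-2\beta,2\gamma,1-2\delta)=(\kappa_1^2,\kappa_2^2,\kappa_3^2,\kappa_0^2).$$

As in Section 6.2, the Lemma shows that the limit of the pair is that of Garnier.

## 7. The equation d-(P2′)

### 7.1 The pair

In [3] the spectral equation is assumed to be differential. We replace it by a difference equation, whose step can vanish only for $\delta=0$.

Define $a$, $b$ and the step $\eta$ by

$$a+b=2h^2\gamma,\qquad ab=-h^2\delta,\qquad \eta=ah/2 .$$

In this section we put

$$
\begin{aligned}
&f=1-au,\qquad k=1-bu,\qquad P=1-2at,\\
&R=4+h^2(\beta+\delta x)+ah^2(\alpha+\gamma x)+2(b-a)t,\\
&g=2+\tfrac12h^2\big(\beta+\delta(x-h/2)\big)+bt+\tfrac12a\,(u+\underline u-bu\underline u).
\end{aligned}
$$

A superscript $\pm$ denotes the shift $t\to t\pm\eta/2$. Note that $R^-=\overline R$ and $R^+=\underline R$. Introduce the matrices

$$
U(g)=\begin{pmatrix}1&g\\0&1\end{pmatrix},\qquad
J=\begin{pmatrix}0&-kR\\1&0\end{pmatrix},\qquad
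K=\begin{pmatrix}\underline fR&-\underline RR\\P-\underline ff&f\underline R\end{pmatrix}.
$$

The pair, for $\psi=\psi(x-h/2,t)$, is

$$
\overline\psi=A\psi,\qquad \psi^-=B\psi^+,\qquad A=U(\overline g)\,J\,U(g),\qquad B=U(g^-)\,K\,U(g^+). \tag{22}
$$

Both matrices are polynomial in $t$. They have the dependence $A(\overline u,u,\underline u)$, $B(u,\underline u)$ required in [3]. Their determinants are $kR$ and $P\underline RR$, so there is no apparent singularity.

**Proposition 3.** *For an arbitrary function $u$,*

$$
\overline BA^+-A^-B=-ah^2E\;U(\overline g^{\,-})\begin{pmatrix}\overline R&0\\ \underline f-\overline f&-\underline R\end{pmatrix}U(g^+). \tag{23}
$$

*Proof.* Put

$$H=3+h^2(\beta+\delta x)+2bt+(a+b)u+ak(\overline u+\underline u).$$

Then $2\overline g^{\,+}=H+k\underline f$ and $2g^-=H+k\overline f$. After removal of the outer factors $U$, the left-hand side of (23) is

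$$
\begin{pmatrix}f\overline R&-R\overline R\\P-f\overline f&\overline fR\end{pmatrix}
\begin{pmatrix}H+k\underline f&-k\underline R\\1&0\end{pmatrix}
-\begin{pmatrix}0&-k\overline R\\1&H+k\overline f\end{pmatrix}
\begin{pmatrix}\underline fR&-\underline RR\\P-\underline ff&f\underline R\end{pmatrix}.
$$

This equals $fH+kP-R$ times the triangular matrix in (23). Finally,

$$
fH+kP-R=a\big[fk(\overline u+\underline u)-(a+b)u^2-2u-h^2(\beta+\delta x)u-h^2(\alpha+\gamma x)\big]=-ah^2E .
$$

∎

The value $a=0$ is not excluded. Let $\rho=R|_{x=0}-4at$. This depends on $t$ alone, so dividing $B$ by $\rho$ does not affect compatibility. The spectral equation then reads

$$
\frac{\psi^+-\psi^-}\eta=\widehat B\,\psi^+,\qquad \widehat B=\frac{1-B/\rho}\eta .
$$

At $a=0$ one has $R=2g=\rho$, hence $B=\rho$. So $\widehat B$, as a function of $a$ and $b$, is regular at $a=0$, and the spectral equation becomes $\psi_t=\widehat B\psi$ there. Dividing (23) by $\eta$ shows that the compatibility condition is $E=0$ for all $\alpha,\beta,\gamma,\delta$.

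### 7.2 Its continuum limit

The matricial Garnier pair of (P2′) is [3]

$$
\psi_x=L\psi,\qquad \psi_t=M\psi,\qquad L=\begin{pmatrix}0&L_{12}\\1/2&0\end{pmatrix},\qquad M=\begin{pmatrix}-u'&M_{12}\\t-u&u'\end{pmatrix},
$$

$$
\begin{aligned}
2L_{12}&=\beta+4\gamma(t+2u)+\delta(t^2+2tu+3u^2+x),\\
M_{12}&=2\alpha+\beta(t+u)+\gamma\big(4(t^2+tu+u^2)+2x\big)+\delta(t+u)(t^2+u^2+x).
\end{aligned}
$$

As $h\to0$, $a$ and $b$ are $O(h)$, and $a^2$, $b^2$, $-ab$ all equal $h^2\delta+O(h^3)$.

The elements of $A$ are $A_{11}=\overline g$, $A_{22}=g$, $A_{21}=1$ and

$$
\begin{aligned}
A_{12}=\overline gg-kR&=2(a+b)(t+2u)+(bt+au)^2+2b(b-a)tu+h^2(\beta+\delta x+2\delta u^2)+O(h^3)\\
&=2h^2L_{12}+O(h^3).
\end{aligned}
$$

The elements of $B$ are

$$
B_{21}=P-\underline ff,\qquad B_{11}=\underline fR+g^-B_{21},\qquad B_{22}=f\underline R+g^+B_{21},
$$

$$
B_{12}=Pg^+g^--(\underline R-g^+\underline f)(R-g^-f).
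$$

The first three satisfy

$$B_{21}=-2a(t-u)+O(ah),\qquad B_{11}-B_{22}=4ahu'+O(ah^2),\qquad B_{11}=\rho+O(ah).$$

For $B_{12}$, let $x$ and $u$ now stand for the mean values over the two sites. Modulo $O(ah^3)$, the subtracted product is $(g+aY)^2$, where

$$Y=(g-2)u+h^2(\alpha+\gamma x)+bu^2-2t=-2t+btu+O(h^2).$$

Moreover,

$$
tg+Y=bt^2+h^2\big[\alpha+\gamma x+2\gamma u(t+u)+\tfrac12(\beta+\delta x+\delta u^2)(t+u)\big]+O(h^3).
$$

Therefore

$$B_{12}=-a\big[2g(tg+Y)+aY^2\big]+O(ah^3)=-2ah^2M_{12}+O(ah^3).$$

With $D=\mathrm{diag}(1,h)$, these estimates give

$$
\frac{\tfrac12DAD^{-1}-1}h\to L,\qquad D\widehat BD^{-1}\to M,
$$

up to finite multiples of the identity, which a scalar gauge removes. This supplies the contribution of $\delta$ missing in [3], and completes the proof of the Theorem.

## 8. Conclusion

Each of the five pairs of Garnier is the limit of a one-step, second order pair of a first degree discrete equation. No apparent singularity occurs and no value of the parameters is excluded. The one departure from the rules of [3] is that the spectral variable is discretized together with the independent variable.

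Two questions remain open. First, linearity in $\alpha,\beta,\gamma,\delta$ is obtained for (P6), (P5) and (P4′), in the scalar form (10). The pairs of q-(P3′) and d-(P2′) require the roots of one quadratic polynomial, and we have not proved that this is unavoidable. Second, our limits concern the equations and the coefficients of the pairs. We have not studied the convergence of the monodromy data.
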